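\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\def\CO{\mathcal{O}} \def\CC{\mathcal{C}} \def\CH{\mathcal{H}}
\def\CX{\mathcal{X}} \def\CF{\mathcal{F}}
\def\add{\mathrm{add}} \def\Br{\mathrm{Br}} \def\coMack{\mathrm{coMack}}
\def\End{\mathrm{End}} \def\Hom{\mathrm{Hom}} \def\bHom{\overline{\mathrm{Hom}}}
\def\Ind{\mathrm{Ind}} \def\Res{\mathrm{Res}} \def\Tr{\mathrm{Tr}}
\def\op{\mathrm{op}} \def\ten{\otimes}

\title{On cohomological Mackey algebras in characteristic $p$\\
and the splendid form of Brou\'e's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a block of a finite group is splendidly Rickard equivalent
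to its Brauer correspondent, over a $p$-adic ring, if and only if their
cohomological Mackey algebras over the residue field are Rickard
equivalent. The same holds for Morita equivalences, and the defect group
is arbitrary. We deduce this from a criterion for splendid equivalence
which involves a single one-sided complex of $p$-permutation modules.
The main tool is that tilting complexes for the centralisers of
$p$-subgroups can always be glued, provided that they are chosen
invariantly under conjugation.
\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of prime characteristic $p$, and
let $\CO$ be either $k$ or a complete discrete valuation ring with
residue field $k$. Let $G$ be a finite group and $b$ a block of $\CO G$.
We write $\coMack_\CO(G,b)$ for the category of cohomological Mackey
functors in $b$. Rognerud \cite{Rog} proved that splendid equivalences
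between blocks induce equivalences for these categories. Linckelmann and
Rognerud \cite{LR} proved that a Rickard equivalence between two such
categories induces a derived equivalence between the blocks, and that in
characteristic zero an equivalence induces a splendid Morita equivalence.
They also raised the possibility of reformulating Brou\'e's conjecture in
terms of endomorphism algebras. Our main result gives such a
reformulation, for Rickard's splendid version of the conjecture, which
takes place entirely in characteristic $p$.

\begin{Theorem}\label{thm1}
Let $b$ be a block of $\CO G$ with defect group $D$. Set $H=N_G(D)$, and
let $c$ be the Brauer correspondent of $b$ in $\CO H$. The following are
equivalent.

\smallskip\noindent (i) $\CO Gb$ and $\CO Hc$ are splendidly Rickard
equivalent (resp.\ splendidly Morita equivalent).

\smallskip\noindent (ii) $\coMack_\CO(G,b)$ and $\coMack_\CO(H,c)$ are
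Rickard equivalent (resp.\ equivalent).

\smallskip\noindent (iii) $\coMack_k(G,b)$ and $\coMack_k(H,c)$ are
Rickard equivalent (resp.\ equivalent).
\end{Theorem}

\begin{Corollary}\label{cor1}
Suppose that $D$ is abelian. The splendid form of Brou\'e's conjecture
holds for $\CO Gb$ if and only if $\coMack_k(G,b)$ is Rickard equivalent
to $\coMack_k(G',b')$ for some block $b'$ with a normal defect group of
some finite group $G'$.
\end{Corollary}

Splendidness is obtained in \cite{LR} from Weiss' theorem, which fails
over $k$. Indeed, an equivalence as in (iii) need not come from a
splendid one \cite[\S 4]{Rog}. We therefore construct a new equivalence,
retaining from the given one only the image of a single module.

Call an object $T$ of the bounded derived category $D^b(\Lambda)$ of a
symmetric $k$-algebra $\Lambda$ a \emph{semisimple generator} if
$\Hom(T,T[n])=0$ for $n<0$, the algebra $\End(T)$ is semisimple, and $T$
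generates $D^b(\Lambda)$ as a thick subcategory. Set $b_Q=\Br_Q(b)$. We
call a bounded complex $T$ of $p$-permutation $kGb$-modules \emph{locally
semisimple} if the following hold for every $p$-subgroup $Q$ of $G$.

\smallskip\noindent (a) The Brauer construction $T(Q)$ is a semisimple
generator of $D^b(kC_G(Q)b_Q)$.

\smallskip\noindent (b) For every $p$-subgroup $U$ of $N_G(Q)$, the fixed
point algebra $\End_{D^b(kC_G(Q))}(T(Q))^U$ is semisimple.

\begin{Theorem}\label{thm2}
The block $\CO Gb$ is splendidly Rickard equivalent to its Brauer
correspondent if and only if $kGb$ has a locally semisimple complex. It
is splendidly Morita equivalent to its Brauer correspondent if and only
if there is such a complex concentrated in degree zero. If $b$ has
abelian defect groups, then condition (b) can be omitted.
\end{Theorem}

Conditions (a) and (b) mention no bimodule, no stable equivalence and no
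Brauer correspondent. The two-sided complex is supplied by the next
theorem, which applies to all blocks.

Choose for each $p$-subgroup $Q$ of $G$ a tilting complex $P_Q$ of
$kC_G(Q)b_Q$, such that $\add({}^gP_Q)=\add(P_{{}^gQ})$ for all $g\in G$.
Let $H$ be any finite group. Let $\CX$ be a set of $p$-subgroups of
$G\times H$ meeting $G\times 1$ trivially, closed under conjugation and
under taking subgroups. By an \emph{$\CX$-complex} we mean a bounded
complex $X=bX$ of $p$-permutation $k(G\times H)$-modules with vertices in
$\CX$. Let $\Delta\in\CX$ have image $Q$ in $G$. We say that $X$ is
\emph{adapted at $\Delta$} if the restriction of $X(\Delta)$ to $C_G(Q)$
lies in $\add(P_Q)$, up to homotopy.

\begin{Theorem}\label{thm3}
Let $Y$ be an $\CX$-complex which is adapted at all $\Delta\in\CX$ of
order at least $p^m$. There is an $\CX$-complex $X$ which is adapted at
all $\Delta\in\CX$ and satisfies $X(\Delta)\cong Y(\Delta)$ whenever
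$|\Delta|\geq p^m$. For any such $X$, the complex of
$k(H\times H)$-modules $\Hom_{kG}(X,X)$ is homotopy equivalent to a
$p$-permutation module in degree zero.
\end{Theorem}

Note that no relation between $P_Q$ and $P_R$ is required for $Q<R$.
Section \ref{sec3} proves Theorem \ref{thm3} and the sufficiency in
Theorem \ref{thm2}. The necessity is obtained with Theorem \ref{thm1} in
Section \ref{sec4}.

\bigskip\noindent{\bf Notation.}
Modules are finitely generated, complexes are graded cohomologically, and
equivalences are linear over the coefficient ring. The $k$-dual of $V$ is
$V^*$. For complexes $X$, $Y$ we denote by $\Hom_{kG}(X,Y)$ the total Hom
complex. We identify $kG$-$kH$-bimodules with $k(G\times H)$-modules, and
we use the same letter for an idempotent and its images in quotient
algebras. By Yoshida's theorem (see \cite{Rog}), $\coMack_\CO(G,b)$ is the
module category of an algebra whose projective modules form a category
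equivalent to that of $p$-permutation $\CO Gb$-modules. As in \cite{LR}, a
\emph{Rickard equivalence} is given by two bounded complexes of
bimodules, with terms projective on either side, which are mutually
inverse up to homotopy. \emph{Splendid} in Theorem \ref{thm1} means that
the terms are relatively $\Delta D$-projective $p$-permutation modules,
where $\Delta D=\{(u,u)\mid u\in D\}$. We use freely the standard
properties of blocks and of the Brauer construction \cite{Lin}. In
particular, on $p$-permutation modules the Brauer construction commutes
with duals and tensor products.

\begin{Remark}
Theorem \ref{thm2} is a splendid counterpart of Rickard's theorem
\cite[Theorem 5.1]{Ri02}, which we apply to each centraliser. That theorem
and Okuyama's method \cite{Ok} are normally used to lift a stable
equivalence which has been constructed beforehand. The idea of building
two-sided complexes from local ones is due to Rouquier \cite{Rou}. When
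$G$ is a $p$-group the $P_Q$ are shifts of free modules, and Theorem
\ref{thm3} corresponds to the existence of endosplit permutation
resolutions with prescribed local degrees; see \cite{Mi} and \cite{Hu}.
Proposition \ref{vertex} extends to all vertices the use made of
projective-injective modules in \cite{LR}.
\end{Remark}

\begin{Remark}
Two questions are not settled here. We do not know whether Rickard
equivalences of Mackey algebras can be replaced in Theorem \ref{thm1} by
arbitrary derived equivalences. Nor do we know whether (iii) implies (i)
for an arbitrary pair of blocks; for $p$-groups this is a variant of the
modular isomorphism problem.
\end{Remark}

\section{On Brauer constructions and tilting complexes}

The first two lemmas are known (see \cite{Bo}, \cite{Ri96} and
\cite{BD}). We give the proofs in the form needed later.

\begin{Lemma}\label{detect}
Let $Y$ be a bounded complex of $p$-permutation $kG$-modules. If
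$H^i(Y(Q))=0$ for all $i>n$ and all $p$-subgroups $Q$, then $Y$ is
homotopy equivalent to a direct summand which is zero in degrees above
$n$. If all $Y(Q)$ have cohomology only in degree zero, then $Y$ is
homotopy equivalent to the $p$-permutation module $H^0(Y)$.
\end{Lemma}

\begin{proof}
Let $Y^i$ be the highest nonzero term, and suppose that $i>n$. The map
$Y^{i-1}\to Y^i$ is surjective on all Brauer constructions. By induction
on $|Q|$ it is surjective on $Q$-fixed points for all $p$-subgroups $Q$.
Since $Y^i$ is a summand of a sum of modules $\Ind_Q^G(k)$, the map
splits, and we can remove a contractible summand. Iterating gives the
first statement. The second follows by applying the first to $Y$ and then
to the dual.
\end{proof}

\begin{Lemma}\label{fixed}
Let $L$ be a $p$-group and $W$ a $p$-permutation $k(G\times L)$-module
which is projective over $kG$. For a homomorphism $\varphi:L\to G$ set
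$L_\varphi=\{(\varphi(l),l)\mid l\in L\}$. The Brauer maps induce an
isomorphism
$$(W^G)(L)\ \cong\ \bigoplus_\varphi\ W(L_\varphi)^{C_G(\varphi(L))},$$
where $\varphi$ runs over representatives of the $G$-conjugacy classes of
homomorphisms.
\end{Lemma}

\begin{proof}
The Brauer maps are defined on $W^{G\times L}$. They kill the traces from
proper subgroups of $L$, because on $W^G$ these are also traces from
proper subgroups of $L_\varphi$. By naturality we may assume that
$W=k\Omega$, where $G$ acts freely on $\Omega$. The left side has a basis
indexed by the $L$-stable $G$-orbits. Such an orbit has
$L_\varphi$-fixed points for exactly one class of homomorphisms
$\varphi$, and these points form one regular $C_G(\varphi(L))$-orbit.
Thus a basis is sent to a basis.
\end{proof}

Let $P$ be a tilting complex of a symmetric $k$-algebra $\Lambda$, and set
$$\CH(P)=\{Y\in D^b(\Lambda)\mid \Hom(P,Y[n])=0\text{ for }n\neq 0\}.$$
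This is equivalent to the module category of the symmetric algebra
$\End(P)^\op$. Modules of finite projective dimension over a symmetric
algebra are projective, so the perfect complexes in $\CH(P)$ are exactly
those in $\add(P)$. We also have $\Hom(Y,P)\cong\Hom(P,Y)^*$ for all $Y$
in $D^b(\Lambda)$, by \cite[Corollary 3.2]{Ri02}. Rickard's theorem
\cite[Theorem 5.1]{Ri02} (see also \cite{KY}) says that \emph{$T$ is a
semisimple generator if and only if, for some tilting complex $P$, it is
a semisimple object of $\CH(P)$ containing every simple object.} In that
case $\add(P)$ is determined by $T$: it consists of the perfect complexes
$Y$ with $\Hom(Y,T[n])=0$ for $n\neq0$.

\begin{Lemma}\label{clifford}
Let $C$ be a normal subgroup of a finite group $N$, and $e$ an $N$-stable
central idempotent of $kC$. Let $P$ be a tilting complex of $kNe$ such
that $k[N/C]\ten_k P\in\add(P)$. Let $T$ be a semisimple object of
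$\CH(P)$ containing every simple object.

\smallskip\noindent (i) $\Res_C(T)$ is a semisimple generator of
$D^b(kCe)$.

\smallskip\noindent (ii) Suppose that $N_f/C$ has a normal Sylow
$p$-subgroup for each block $f$ of $kCe$, where $N_f$ is the stabiliser of
$f$. Then $\End_{D^b(kC)}(T)^U$ is semisimple for every $p$-subgroup $U$
of $N$.
\end{Lemma}

\begin{proof}
We have $\Ind_C^N\Res_C(P)\cong k[N/C]\ten_kP$. By adjunction,
$\Res_C(P)$ has no self-extensions in nonzero degrees. It generates the
perfect complexes, so it is a tilting complex, and $\Res_C(T)$ lies in
$\CH(\Res_C(P))$. Its induction to $N$ is a tilting complex in $\add(P)$,
and hence has the same additive closure as $P$. The opposite endomorphism
algebra $\Gamma$ of this induced complex is the skew group algebra of
$N/C$ over $\Gamma_1=\End_{D^b(kC)}(P)^\op$. The $\Gamma$-module
$M=\Hom_{D^b(kC)}(P,T)$ is semisimple and contains every simple module.
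By Clifford's theorem the same is true over $\Gamma_1$, which proves (i).

In (ii), the group $(U\cap N_f)C/C$ is subnormal in $N_f/C$. Clifford's
theorem shows that $fM$ is semisimple over the part of $f\Gamma f$ graded
by this group. This holds for all $f$, so $M$ is semisimple over the part
of $\Gamma$ graded by $UC/C$. The endomorphism algebra of $M$ over that
part is $\End_{D^b(kC)}(T)^U$.
\end{proof}

\begin{Lemma}\label{trace}
Let a $p$-group $U$ act on a semisimple $k$-algebra $E$, such that $E^U$
is semisimple. Let $M$ be a module over the skew group algebra which has
a nonzero free summand as a $kU$-module. Then $\Tr_1^U(\End_E(M))$
contains a nonzero idempotent.
\end{Lemma}

\begin{proof}
We may assume that $U$ is transitive on the simple factors of $E$. Let
$U_0$ be the stabiliser of a factor $\End_k(V_0)$. Its action on this
factor comes from a $kU_0$-module structure on $V_0$, and
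$\End_{kU_0}(V_0)\cong E^U$. A nontrivial indecomposable $kU_0$-module has
a nonzero nilpotent endomorphism, factoring through $k$. Hence $U_0$ acts
trivially on $V_0$. Now $M\cong\Ind_{U_0}^U(V_0\ten_kV)$ for some
$kU_0$-module $V$, which must have a nonzero free summand. A projection
onto that summand has the form $\Tr_1^{U_0}(z)$ with $z\in\End_k(V)$.
Extend $1\ten z$ by zero to $M$. Its trace $\Tr_1^U(1\ten z)$ is the
required idempotent.
\end{proof}

\section{Proof of Theorems \ref{thm2} and \ref{thm3}}\label{sec3}

\begin{proof}[Proof of Theorem \ref{thm3}]
Fix $\Delta\in\CX$. By downward induction on the order, it suffices to
make $Y$ adapted at $\Delta$ without changing $Y(\Delta')$ for any
$\Delta'$ which has order at least $|\Delta|$ and is not conjugate to
$\Delta$.

Let $Q$ be the image of $\Delta$ in $G$. Set $C=C_G(Q)$, $P=P_Q$ and
$W=N_{G\times H}(\Delta)/\Delta$. The subgroups $C\times1$ and $\Delta$
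commute and meet trivially. Thus $C$ is a normal subgroup of $W$, and
$\add(P)$ is $W$-stable. The restriction of $Y(\Delta)$ to $C$ is a
bounded complex of projective $kCb_Q$-modules. Hence $Y$ is adapted at
$\Delta$ if and only if the finite set
$$I(Y)=\{\,i\mid H^i(\Hom_{kC}(P,Y(\Delta)))\neq0\,\}$$
is contained in $\{0\}$. Suppose that its largest element $n$ is positive.

We first move the Brauer constructions at the proper subgroups of
$\Delta$ to low degrees. Let $\Omega$ be the disjoint union of the sets
$(G\times H)/\Delta'$ for $\Delta'<\Delta$. Let $K$ be the augmentation
$k\Omega\to k$, placed in degrees $-1$ and $0$. If
$|\Delta'|\geq|\Delta|$, then $K(\Delta')=k$. If $\Delta'<\Delta$, then
$K(\Delta')$ has no cohomology outside degree $-1$. Replace $Y$ by the
$\CX$-complex $b(Y\ten_kK^{\ten t})$ for a large $t$. This does not change
the Brauer constructions at subgroups of order at least $|\Delta|$. It
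ensures that $\Hom_{kC}(P,Y(\Delta'))$ has no cohomology above degree $n$
for any $\Delta'\leq\Delta$.

These are the Brauer constructions of the complex $Z=\Hom_{kC}(P,Y)$ of
$p$-permutation $k\Delta$-modules. By Lemma \ref{detect}, $Z$ is homotopy
equivalent to a complex which is zero above degree $n$. It follows that
$$H^n(Z^\Delta)\longrightarrow H^n(Z(\Delta))$$
is surjective. Lift a basis of the right side. This gives a chain map
$P^{\oplus r}[-n]\to Y$ over $C\times\Delta$, with $\Delta$ acting
trivially on $P$, and hence a chain map
$$b\,\Ind_{C\times\Delta}^{G\times H}(P^{\oplus r})[-n]\longrightarrow Y.$$
The source is relatively $\Delta$-projective. Its Brauer construction at
$\Delta$ is $\Ind_C^W(P^{\oplus r})[-n]$, whose restriction to $C$ lies in
$\add(P[-n])$. Let $Y'$ be the cone. The long exact cohomology sequence
gives
$$I(Y')\subseteq (I(Y)\cup\{n-1\})\setminus\{n\}.$$
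Repeating this, we remove all positive elements from $I(Y)$ without
introducing negative ones.

The dual $Y^*$, considered relative to the tilting complexes $P_Q^*$ for
the dual block, satisfies $I(Y^*)=-I(Y)$. We apply the same procedure to
$Y^*$ and dualise back. The result is adapted at $\Delta$, which proves the
existence of $X$.

Let $L$ be a $p$-subgroup of $H\times H$, and apply Lemma \ref{fixed} to
the terms of $\Hom_k(X,X)$. We find that $\Hom_{kG}(X,X)(L)$ is a direct
sum of complexes
$$\Hom_{kC_G(Q)}(X(\Delta_1),X(\Delta_2)).$$
Here $Q=\varphi(L)$, and $\Delta_1$, $\Delta_2$ are the two images of
$L_\varphi$ in $G\times H$. Both have image $Q$ in $G$, so both
$X(\Delta_i)$ lie in $\add(P_Q)$; they are zero if $\Delta_i\notin\CX$.
These complexes therefore have cohomology only in degree zero. Lemma
\ref{detect} completes the proof.
\end{proof}

\begin{proof}[Proof of the sufficiency in Theorem \ref{thm2}]
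Splendid Rickard and Morita equivalences lift from $k$ to $\CO$ by
\cite[Theorem 5.2]{Ri96} (see also \cite[Chapter 9]{Lin}), so we work
over $k$. Let $D$, $H$, $c$ be as in Theorem \ref{thm1}, and set
$C=C_G(D)$. Then $c=b_D$. The group $D$ acts trivially on the simple
$kHc$-modules, and $k[H/D]c$ is semisimple.

Let $T$ be a locally semisimple complex. Rickard's theorem attaches to
each $T(Q)$ a tilting complex $P_Q$, and the family of the $\add(P_Q)$ is
invariant under conjugation. The blocks of $kCc$ are permuted
transitively by $H$, and they are Morita equivalent to the local algebra
$kZ(D)$. Tilting complexes over a local algebra are shifts of free
modules \cite[\S 6.7]{Zim}. After shifting $T$ we may therefore take
$P_D=kCc$.

Let $\CX$ consist of the conjugates of the subgroups of $\Delta D$. The
bimodule $Y=bkGc$ has vertices in $\CX$, and $Y(\Delta D)=kCc$. Theorem
\ref{thm3} yields an everywhere adapted $\CX$-complex $X$ with
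$X(\Delta D)\cong kCc$. This module is indecomposable for
$N_{G\times H}(\Delta D)$, since its endomorphism algebra $(kCc)^H$ is
local. Passing to a summand, we may assume that $X$ is indecomposable.
Then $Xc=X$. We will show that $X$ is a Rickard complex.

Set
$$A=H^0(\Hom_{kG}(X,X))^\op,\qquad S=H^0(\Hom_{kG}(X,T)).$$
Both Hom complexes are homotopy equivalent to their cohomology in degree
zero, which is a $p$-permutation module, for $H\times H$ and for $H$
respectively. For the first this is Theorem \ref{thm3}. For the second it
follows in the same way from Lemmas \ref{detect} and \ref{fixed}, since
$T(Q)\in\CH(P_Q)$. In particular $A^H$ is the opposite endomorphism
algebra of $X$ in the homotopy category, and so it is local.

Let $R\leq D$. If $R_\varphi\in\CX$, then $\varphi$ is $G$-conjugate to
the inclusion. Thus Lemma \ref{fixed} gives
\begin{equation}\label{local}
\begin{aligned}
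A(R)&\cong\End_{D^b(kC_G(R))}(X(\Delta R))^\op,\\
S(R)&\cong\Hom_{D^b(kC_G(R))}(X(\Delta R),T(R)).
\end{aligned}
\end{equation}
These isomorphisms are induced by Brauer maps, so they respect
composition and the action of $N_H(R)$. In particular $A(D)\neq0$.

\medskip\noindent\emph{Step 1. The kernel $I$ of $\Br_D:A^D\to A(D)$ is
nilpotent.}

Suppose not. The image of $I$ in $A^D/J(A^D)$ is then a nonzero
$H$-stable ideal, whose identity element $\epsilon$ is $H$-fixed. Lift
$\epsilon$ to $x\in I$. Since $D$ is a defect group of $c$, we have
$1=\Tr_D^H(a)$ for some $a\in A^D$. The element $\Tr_D^H(ax)$ lies in
$A^H\cap I$ and maps to $\epsilon$. It is not nilpotent, so it is
invertible in the local algebra $A^H$. This contradicts $A(D)\neq0$.

\medskip\noindent\emph{Step 2. The group $D$ acts trivially on $S$, and
hence $S$ is a semisimple $kHc$-module.}

Otherwise the permutation $kD$-module $S$ has a summand $k[D/R]$ with
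$R<D$. Then $S(R)$ has a nonzero free summand for $U=N_D(R)/R$. Set
$E=\End_{D^b(kC_G(R))}(T(R))$. The algebra $E^U$ is semisimple by (b). If
$D$ is abelian, then $U$ acts trivially on $E$, and so (a) suffices. This
is the only use of (b).

In $\CH(P_R)$ the object $X(\Delta R)$ is projective and $T(R)$ is
semisimple. By (\ref{local}), the $U$-equivariant map
$A(R)\to\End_E(S(R))$ is therefore surjective. Lemma \ref{trace} shows
that
$$\Tr_1^U(A(R))=\Br_R(\Tr_R^D(A^R))$$
is not nilpotent. Since $\Tr_R^D(A^R)\subseteq I$, this contradicts
Step 1.

\medskip\noindent\emph{Step 3. We have $X\ten_{kH}X^*\cong kGb\oplus Z$
for some complex of bimodules $Z$.}

Let $\eta:kGb\to\Hom_{kH}(X,X)\cong X\ten_{kH}X^*$ be given by left
multiplication. If $\varphi:D\to H$ has its graph in $\CX$, then
$\varphi$ is $H$-conjugate to the inclusion, because $H=N_G(D)$. Apply
Lemma \ref{fixed} with $H$ in the place of $G$. It identifies
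$\eta(\Delta D)$ with the isomorphism $kCc\to\End_{kC}(kCc)$ given by left
multiplication. The source and the target of $\eta$ are self-dual.
Dualising therefore gives a chain map $\eta':X\ten_{kH}X^*\to kGb$ for
which $\eta'(\Delta D)$ is also an isomorphism. Thus $\eta'\eta$ is a
non-nilpotent element of the local algebra $Z(kGb)$, and $\eta$ splits.

\medskip\noindent\emph{Step 4. The structural map $kHc\to A$ is an
isomorphism.}

The functors $\Psi=X\ten_{kH}-$ and $\Phi=\Hom_{kG}(X,-)$ are biadjoint on
derived categories. Since $X\in\add(P_1)$ as a complex of $kG$-modules,
$\Phi$ sends $\CH(P_1)$ to modules. The complex $\Hom_{kG}(P_1,X)$ is a
bounded complex of projective right $kH$-modules with cohomology only in
degree zero, so it is homotopy equivalent to a projective module. Hence
$\Psi$ sends modules to $\CH(P_1)$. We obtain biadjoint exact functors
between these two abelian categories.

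Let $V$ be a simple $kHc$-module. Then $\Phi\Psi V=A\ten_{kH}V$ is a
$p$-permutation module. We compute its Brauer construction at $D$ by
applying Lemma \ref{fixed} twice, as in Step 3 and in (\ref{local}), using
$X\ten_{kH}V\cong(X\ten_kV)^H$ and $X(\Delta D)\cong kCc$. This gives
\begin{equation}\label{dim}
\dim_k(\Phi\Psi V)(D)=\dim_kV .
\end{equation}

Let $L$ be a simple object of $\CH(P_1)$. It is a summand of $T$ in
$D^b(kG)$, so $\Phi L$ is semisimple by Step 2. By Step 3, $L$ is a
summand of $\Psi\Phi L$, and hence of $\Psi V$ for some simple $V$. Then
$\Phi L$ is a summand of $\Phi\Psi V$, and it contains $V$ by adjunction.
Since $D$ acts trivially on $\Phi L$, equation (\ref{dim}) forces
$\Phi L\cong V$. Thus $\Phi$ preserves simple objects.

Now let $V$ be any simple $kHc$-module. By (\ref{dim}), $\Psi V\neq0$. If
$L$ is a simple quotient of $\Psi V$, then $\Phi L\cong V$ by adjunction.
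Hence $L$ occurs once in the head of $\Psi V$, and it is a summand of
$\Psi V$ by Step 3. Two nonisomorphic such objects $L$ would contradict
(\ref{dim}). It follows that $\Psi V$ is simple, and that the unit
$V\to\Phi\Psi V$ is an isomorphism. By exactness the unit is an
isomorphism on all modules, in particular on $kHc$.

\medskip
We have shown that $X^*\ten_{kG}X\simeq kHc$. With Step 3 this gives
$X\simeq X\oplus(Z\ten_{kG}X)$, so $Z\ten_{kG}X$ is contractible. The
complex $Z$ is a summand of $Z\ten_{kG}X\ten_{kH}X^*$, so it is
contractible too. Thus $X$ is a splendid Rickard complex.

Finally, suppose that $T$ is a module. Each $\CH(P_Q)$ is the extension
closure of $\add(T(Q))$, so it is contained in the module category. Two
nested hearts of bounded $t$-structures are equal, so the $P_Q$ are
projective modules. By Lemma \ref{detect}, $X$ is homotopy equivalent to
a bimodule, and we obtain a splendid Morita equivalence.
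\end{proof}

\section{Proof of Theorem \ref{thm1} and Corollary \ref{cor1}}\label{sec4}

For now, $b$ and $c$ are arbitrary blocks of $kG$ and $kH$, where $H$ is
any finite group. Let $\CC$ be the category of $p$-permutation
$kGb$-modules. Primes denote the analogous objects for $c$. Suppose that
complexes $M$ and $N$ give a Rickard equivalence between $\coMack_k(H,c)$
and $\coMack_k(G,b)$. We may assume that they have no nonzero contractible
summands. The left dual and the right dual of $M$ are adjoint to $M$, so
each is homotopy equivalent to $N$. Neither has a nonzero contractible
summand, so each is isomorphic to $N$.

Restricting to projective Mackey functors, we obtain bounded complexes of
functors
$$F:\CC'\to\CC,\qquad F^\vee:\CC\to\CC'.$$
They are mutually inverse up to homotopy, the terms $F^n$ and
$(F^\vee)^{-n}$ are biadjoint, and we have natural isomorphisms of
complexes $\Hom(F^\vee U,V)\cong\Hom(U,FV)$.

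Fix $m\geq0$. Let $\CC_m\subseteq\CC$ consist of the modules whose
indecomposable summands have vertices of order less than $p^m$. Write
$\bHom$ for homomorphisms modulo those factoring through $\CC_m$. With
$Q$ running over representatives of the classes of subgroups of order
$p^m$, set
$$W=\prod_Qk[N_G(Q)/Q]b_Q,\qquad \beta(V)=\bigoplus_QV(Q).$$
We need two standard properties of the functor $\beta$ from $\CC$ to
$W$-modules.

\smallskip\noindent (1) The map $\bHom(U,V)\to\Hom_W(\beta U,\beta V)$ is
injective. To see this, embed $\Hom_k(U,V)$ as a summand of a permutation
module. An orbit sum whose point stabilisers have order not divisible by
$p^m$ is a trace from a $p$-subgroup of order less than $p^m$. The other
orbit sums have linearly independent images under $\beta$.

\smallskip\noindent (2) This map is bijective if $U$ or $V$ lies in
$\CC_{m+1}$, and $\beta$ identifies the additive quotient
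$\CC_{m+1}/\CC_m$ with the category of projective $W$-modules. This
follows from $\beta(bk[G/Q])=k[N_G(Q)/Q]b_Q$ and
$\Br_Q\Tr_Q^G=\Tr_1^{N_G(Q)/Q}\Br_Q$.

\begin{Proposition}\label{vertex}
For all $m$, the terms of $F$ send $\CC'_m$ to $\CC_m$, and those of
$F^\vee$ send $\CC_m$ to $\CC_m'$. There is a Rickard complex $F_m$ of
$W$-$W'$-bimodules such that $\beta(FV)\cong F_m\ten_{W'}\beta'(V)$ for
all $V$ in $\CC'$.
\end{Proposition}

\begin{proof}
We claim that $U\in\CC$ lies in $\CC_{m+1}$ if and only if
\begin{equation}\label{dual}
\bHom(U,-)\cong\bHom(-,U)^* .
\end{equation}
Necessity follows from (2), since $W$ is symmetric. For the converse, use
(2) to choose $\pi:U_1\to U$ with $U_1\in\CC_{m+1}$ and $\beta(\pi)$
surjective. By (1), the induced map $\bHom(U,U)\to\bHom(U_1,U)$ is
injective. By (\ref{dual}), the map $\bHom(U,U_1)\to\bHom(U,U)$ is then
surjective. So the identity of $U$ factors through $\CC_{m+1}$, which
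proves the claim.

We now use induction on $m$, starting with $\CC_0=0$. If the first
statement holds for $m$, then the terms of $F$ and $F^\vee$ induce
biadjoint functors between $\CC'/\CC'_m$ and $\CC/\CC_m$. Biadjoint
functors preserve the property (\ref{dual}), so the statement holds for
$m+1$.

By (2), $F$ and $F^\vee$ induce mutually inverse complexes of functors on
projective $W'$- and $W$-modules, with biadjoint terms. These are given
by Rickard complexes $F_m$ and $F_m^\vee$. For $U$ in $\CC_{m+1}$ we have
natural isomorphisms of complexes
\begin{align*}
\Hom_W(\beta U,\beta FV)&\cong\bHom(F^\vee U,V)
\cong\Hom_{W'}(F_m^\vee\ten_W\beta U,\beta'V)\\
&\cong\Hom_W(\beta U,F_m\ten_{W'}\beta'V).
\end{align*}
Taking $\beta U=W$ gives the last statement.
\end{proof}

This yields tilting complexes for the groups $N_G(Q)/Q$, whereas Theorem
\ref{thm2} concerns centralisers. We recover the centralisers as follows.
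An \emph{$m$-resolution} of a $p$-permutation module $V$ is a chain map
$R\to V$ with these properties: $R$ is a complex in degrees $\leq0$ of
$p$-permutation modules with vertices of order less than $p^m$, and
$\Hom_{kG}(U,R)\to\Hom_{kG}(U,V)$ is a quasi-isomorphism for every such
module $U$. Such resolutions exist and are unique up to homotopy. Fix an
$m$-resolution $R\to k$. For $|Q|=p^m$, consider the
$k[N_G(Q)/Q]$-module
$$\Theta_Q=H^{-1}(R^Q).$$

\begin{Lemma}\label{faithful}
The kernel $K$ of the action of $N_G(Q)$ on $\Theta_Q$ contains
$QC_G(Q)$, with index a power of $p$. Consequently $k[N_G(Q)/QC_G(Q)]$
has a filtration whose factors are summands of tensor powers of
$\Theta_Q$.
\end{Lemma}

\begin{proof}
We may assume that $Q\neq1$. Over $Q$, the complex $R$ is a resolution of
$k$ by permutation modules without trivial summands, which remains exact
on the fixed points of each proper subgroup. Such a resolution is unique
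up to a homotopy equivalence which is itself unique up to homotopy. So
$N_G(Q)$ acts on $\Theta_Q$ through the automorphism group of $Q$, and
$QC_G(Q)\leq K$.

For a maximal subgroup $L$ of $Q$, let $R_L$ be the minimal projective
resolution of $k$ over $Q/L$, inflated to $Q$. The comparison maps
$R_L\to R$ over $Q$ give a canonical, hence $N_G(Q)$-equivariant, map
\begin{equation}\label{inj}
\bigoplus_L H_1(Q/L,k)\cong\bigoplus_LH^{-1}(R_L^Q)
\longrightarrow\Theta_Q .
\end{equation}
We show that it is injective. The augmented complex $R_L\to k$ is
contractible over $L$. The tensor product of these augmented complexes,
over all $L$, is therefore an augmented resolution of the above kind, and
we use it to compute $\Theta_Q$. The differentials into its summand
$R_L^{-1}$ come from $R_L^{-2}$ and from the modules
$R_L^{-1}\ten_kR_{L'}^0$ with $L'\neq L$. These are transitive permutation
modules, and the differentials kill their orbit sums. Hence (\ref{inj})
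is injective.

An element of $K$ thus normalises each $L$ and acts trivially on $Q/L$.
It acts trivially on the Frattini quotient of $Q$, so it induces an
automorphism of $Q$ of $p$-power order. This proves the first statement.
It follows that $k[N_G(Q)/QC_G(Q)]$ is filtered by copies of
$k[N_G(Q)/K]$. Every projective indecomposable module of a finite group
is a summand of a tensor power of any given faithful module
\cite[Theorem 7.1]{Alp}. This proves the second statement.
\end{proof}

Tensoring the $Q$-component with $\Theta_Q$ defines an exact functor
$\Theta$ on $W$-modules, which preserves projectives.

\begin{Proposition}\label{theta}
For every projective $W'$-module $Y$ we have an isomorphism of complexes
$\Theta(F_m\ten_{W'}Y)\cong F_m\ten_{W'}\Theta'Y$. Moreover:

\smallskip\noindent (i) The $Q$-component $P$ of the one-sided tilting
complex $F_m$ satisfies $k[N_G(Q)/QC_G(Q)]\ten_kP\in\add(P)$.

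\smallskip\noindent (ii) The blocks $b$ and $c$ have the same number of
conjugacy classes of Brauer pairs.
\end{Proposition}

\begin{proof}
For $U$, $V$ in $\CC$, let $\theta(U,V)$ be the cohomology in degree $-1$
of $\Hom_{kG}(U,-)$ applied to an $m$-resolution of $V$. The resolution
can be chosen in $\CC_m$. By Proposition \ref{vertex} and adjunction, each
$F^n$ preserves such resolutions. Applying $\theta$ termwise, we obtain
natural isomorphisms of complexes $\theta(U,FV)\cong\theta'(F^\vee U,V)$.

On the other hand, $V\ten_kR\to V$ is an $m$-resolution. As a functor of
the permutation $kQ$-module $V$, the space $H^{-1}((V\ten_kR)^Q)$
vanishes on $k[Q/L]$ for every $L<Q$. So the natural map from
$V^Q\ten_k\Theta_Q$ to this space induces an isomorphism
$$V(Q)\ten_k\Theta_Q\cong H^{-1}((V\ten_kR)^Q)$$
of $k[N_G(Q)/Q]$-modules. Since $\theta(-,V)$ vanishes on $\CC_m$, it
follows from (2) that $\theta(U,V)\cong\Hom_W(\beta U,\Theta\beta V)$,
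naturally in $U\in\CC_{m+1}$ and $V\in\CC$. Choose $V\in\CC'_{m+1}$ with
$\beta'V=Y$. Then
\begin{align*}
\Hom_W(\beta U,\Theta(F_m\ten_{W'}Y))&\cong\theta'(F^\vee U,V)
\cong\Hom_{W'}(F_m^\vee\ten_W\beta U,\Theta'Y)\\
&\cong\Hom_W(\beta U,F_m\ten_{W'}\Theta'Y),
\end{align*}
which proves the first statement. In particular $\add(F_m)$ is stable
under $\Theta$. It is closed under extensions because $F_m$ is tilting, so
Lemma \ref{faithful} gives (i).

Call a central idempotent $\epsilon$ of $W$ \emph{closed} if $\Theta$
preserves the perfect complexes over $W\epsilon$. By the first statement,
the bijection between central idempotents induced by $F_m$ matches the
closed ones. An $N_G(Q)$-stable central idempotent of $k[QC_G(Q)/Q]b_Q$ is
closed, since $C_G(Q)$ acts trivially on $\Theta_Q$. Conversely, let
$\epsilon$ be closed and lie in the $Q$-component. By Lemma
\ref{faithful}, restricting $W\epsilon$ to $QC_G(Q)/Q$ and inducing back
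gives a $W\epsilon$-module. So if $\epsilon$ involves one block covering a
given block of $k[QC_G(Q)/Q]$, it involves all of them. The blocks of
$k[QC_G(Q)/Q]$ correspond bijectively to those of $kC_G(Q)$. Hence the
minimal nonzero closed idempotents correspond to the classes of
$b$-Brauer pairs $(Q,f)$ with $|Q|=p^m$. Summing over $m$ gives (ii).
\end{proof}

\begin{Proposition}\label{image}
Suppose that $c$ has a normal defect group $D'$. Set $S=k[H/D']c$. Then
$T=FS$ satisfies (a). It satisfies (b) if $N_G(Q,f)/QC_G(Q)$ has a normal
Sylow $p$-subgroup for every $b$-Brauer pair $(Q,f)$.
\end{Proposition}

\begin{proof}
The module $S$ is a $p$-permutation module. For a $p$-subgroup $Q'$ of $H$
not contained in $D'$ we have $c_{Q'}=0$ and $S(Q')=0$. For $Q'\leq D'$ we
have $c_{Q'}=c$ and $S(Q')=S$. The quotient of $kN_H(Q')c$ defined by the
normal $p$-subgroup $N_{D'}(Q')$ is the subalgebra $k[N_H(Q')D'/D']c$ of
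$S$. This subalgebra is semisimple, because $k[C_H(D')D'/D']c$ is
semisimple and inertial quotients are $p'$-groups. The module $S$ is free
over it. Hence $\beta'S$ is a semisimple $W'$-module containing every
simple module.

By Proposition \ref{vertex}, $T(Q)$ is then a semisimple object of
$\CH(P)$ containing every simple object, where $P$ is as in Proposition
\ref{theta}. By part (i) of that proposition, Lemma \ref{clifford} applies
to the normal subgroup $QC_G(Q)/Q\cong C_G(Q)/Z(Q)$ of $N_G(Q)/Q$. This
gives the assertions with $C_G(Q)/Z(Q)$ in the place of $C_G(Q)$.

It remains to inflate to $C_G(Q)$. The two groups have the same simple
modules, so generation is preserved. Since $Z(Q)$ is central and acts
trivially on $T(Q)$, the Lyndon--Hochschild--Serre spectral sequence for
the self-extensions of $T(Q)$ has terms
$$\Hom_{D^b(k[C_G(Q)/Z(Q)])}(T(Q),T(Q)[i])\ten_kH^j(Z(Q),k).$$
These vanish for $i<0$, so inflation is bijective on self-extensions in
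degrees $\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} and of the necessity in Theorem
\ref{thm2}]
The implication (i)$\Rightarrow$(ii) is Rognerud's construction
\cite{Rog}. The terms of a splendid Rickard complex and their duals give
biadjoint functors on $p$-permutation modules. These correspond to
bimodules over the Mackey algebras which are projective on both sides,
and the homotopy equivalences carry over. Homomorphisms between
$p$-permutation modules lift from $k$ to $\CO$, so (ii) implies (iii) by
reduction modulo $J(\CO)$.

Assume (iii), and let $\CF$ be a fusion system of $b$ on $D$. Then
$N_\CF(D)$ is a fusion system of $c$. By Proposition \ref{theta} (ii), the
two systems have the same number of conjugacy classes of subgroups. Hence
any two $\CF$-conjugate subgroups of $D$ are conjugate under
$\mathrm{Aut}_\CF(D)$. It follows that the characteristic subgroups of
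$D$ are strongly closed in $\CF$. In particular $D$ has a central series
of strongly closed subgroups, and so $\CF=N_\CF(D)$ by
\cite[Proposition I.4.6]{AKO}.

The group $\mathrm{Aut}_\CF(D)$ has the normal Sylow $p$-subgroup
$\mathrm{Inn}(D)$. Each $\mathrm{Aut}_\CF(Q)$ is now a quotient of one of
its subgroups, so it too has a normal Sylow $p$-subgroup. By Proposition
\ref{image}, $T=FS$ is locally semisimple. It is a module if the given
equivalence is an equivalence of abelian categories. Section \ref{sec3}
now gives (i). We have also shown that (i) implies the existence of $T$,
which completes the proof of Theorem \ref{thm2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
One direction is contained in Theorem \ref{thm1}. For the other,
Proposition \ref{image} yields a complex satisfying (a). Since $D$ is
abelian, Theorem \ref{thm2} applies.
\end{proof}

\section{A remark on normal subgroups}

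To pass between a group and a normal subgroup one usually has to extend a
two-sided complex to a diagonal subgroup, as in \cite{Ma}. Condition (a)
can be checked after restriction or induction without any such extension.

\begin{Theorem}
Let $N$ be a normal subgroup of $G$. Let $b$ be a block of $\CO G$ with
abelian defect groups, covering a block $b_0$ of $\CO N$.

\smallskip\noindent (i) Suppose that $G/N$ is a $p$-group. If the splendid
form of Brou\'e's conjecture holds for $b$, then it holds for $b_0$.

\smallskip\noindent (ii) Suppose that $G/N$ is a $p'$-group, and that
$kNb_0$ has a complex $T$ satisfying (a) with ${}^gT\simeq T$ for all
$g\in G$. Then the splendid form of Brou\'e's conjecture holds for $b$.
\end{Theorem}

\begin{proof}
In (i), $b$ is the sum of the $G$-conjugates of $b_0$. Let $T$ satisfy (a)
for $b$, with associated tilting complexes $P_Q$. For $Q\leq N$, the
complex $k[C_G(Q)/C_N(Q)]\ten_kP_Q$ is filtered by copies of $P_Q$, so it
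lies in $\add(P_Q)$. By Lemma \ref{clifford} (i), $b_0\Res_N(T)$ satisfies
(a).

In (ii), every $p$-subgroup $Q$ of $G$ lies in $N$. By the Mackey formula,
$(\Ind_N^GT)(Q)$ is homotopy equivalent over $C_G(Q)$ to a sum of copies
of $\Ind_{C_N(Q)}^{C_G(Q)}T(Q)$. Since $T(Q)$ is $C_G(Q)$-stable, this
induced complex has no negative self-extensions. Its endomorphism algebra
is a crossed product of a semisimple algebra with a $p'$-group, and so is
semisimple. It generates $D^b(kC_G(Q)\Br_Q(b_0))$, because every
$kC_G(Q)$-module is a summand of a module induced from $C_N(Q)$. Hence
$b\,\Ind_N^G(T)$ satisfies (a).

In both cases the result follows from Theorem \ref{thm2}.
\end{proof}

\end{document}
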